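\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\St}{\mathcal{P}^1}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[The range of $p$-local stable cohomological rigidity]{The range of $p$-local stable cohomological rigidity of quasitoric manifolds}
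\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For an odd prime $p$, the cohomology ring is shown to determine the $p$-local stable homotopy type of a quasitoric manifold of dimension $\le 2p(p-1)^2$, where the previous bound was $2p^2-4$. The new bound is asymptotically optimal: for $p\ge 11$ there are counterexamples of dimension $<2p^3$.
\end{abstract}

\maketitle

\baselineskip 16pt

\section{Introduction}

The cohomological rigidity problem for a class of manifolds asks whether the integral cohomology ring determines a member of the class up to homeomorphism. We are concerned with the quasitoric manifolds of Davis and Januszkiewicz \cite{DJ}. These are the closed $2n$-manifolds carrying a locally standard $T^n$-action whose orbit space is a simple polytope, and our general reference for them is \cite{BP}.

Many families of quasitoric manifolds are known to be cohomologically rigid \cite{CMS}, and for some further families the homotopy type is determined after localization \cite{FSST}. In general, however, the answer is negative. Fu, Gong, Ivanov, and Li \cite{FGIL} recently found, in every even dimension $\ge 8$, quasitoric manifolds which have isomorphic cohomology rings and are not homotopy equivalent. Their examples become homotopy equivalent after five suspensions, so they do not bear on the stable rigidity problem of Hasui and Kishimoto \cite{HK}, which we put in a quantitative form.

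\begin{problem}
\label{problem}
Up to which dimension does the cohomology ring of a quasitoric manifold determine its $p$-local stable homotopy type?
\end{problem}

Hasui, Kishimoto, and Sato \cite{HKS} showed that the Betti numbers suffice in dimensions $<2p$. To our knowledge, the best general result so far is the following, which was obtained by $K$-theory and the Adams $e$-invariant.

\begin{theorem}
[Hasui and Kishimoto \cite{HK}]
\label{HK}
If $M,N$ are quasitoric manifolds of dimension $\le 2p^2-4$, then every graded ring isomorphism $H^*(M)\to H^*(N)$ is induced, after tensoring with $\Z_{(p)}$, by a $p$-local stable map.
\end{theorem}

We replace this quadratic bound by a cubic one. We also allow arbitrary ring homomorphisms, and restrict the dimension of only one of the two manifolds.

\begin{theorem}
\label{main}
Let $p$ be an odd prime, and let $M,N$ be quasitoric manifolds with $\dim N\le 2p(p-1)^2$. Then every graded ring homomorphism $H^*(M;\Z_{(p)})\to H^*(N;\Z_{(p)})$ is induced by a map $\Sigma^\infty N_{(p)}\to\Sigma^\infty M_{(p)}$. In particular, if these rings are isomorphic, then $\Sigma^\infty M_{(p)}\simeq\Sigma^\infty N_{(p)}$.
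\end{theorem}

For $p=3,5,7$ the bounds $14,46,94$ of Theorem \ref{HK} become $24,160,504$. For $p=2$ the two formulas agree. Our second result shows that neither the exponent nor the leading coefficient of the new bound can be improved.

\begin{theorem}
\label{sharp}
Let $p\ge 11$ be a prime and let $n\ge p^3-p^2+5p+3$. There are quasitoric manifolds $M,N$ of dimension $2n$ with isomorphic integral cohomology rings such that $\Sigma^\infty M_{(p)}\not\simeq\Sigma^\infty N_{(p)}$.
\end{theorem}

\begin{corollary}
Let $d(p)$ be the largest even integer such that any two quasitoric manifolds of dimension $\le d(p)$ with isomorphic cohomology rings are $p$-locally stably homotopy equivalent. For $p\ge 11$,
$$2p^3-4p^2+2p\le d(p)\le 2p^3-2p^2+10p+4.$$
\end{corollary}

Thus $d(p)=2p^3+O(p^2)$, which answers Problem \ref{problem} asymptotically. We do not determine the exact value of $d(p)$, and we give no upper bound for $p\le 7$.

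Both theorems are governed by the element $\alpha_1\beta_1^{p-1}$ of the stable stem $2p(p-1)^2-1$. For Theorem \ref{main} we lift a cohomology homomorphism to $BP$-theory by means of line bundles, just as it is lifted to $K$-theory in \cite{HK}. We then bring in the stable splitting of \cite{HKS}, which removes all the obstructions below this element. For Theorem \ref{sharp} we make this obstruction occur. Informally, the factor $\beta_1^{p-1}$ comes from an iterated circle transfer on a Bott manifold, and the factor $\alpha_1$ comes from a copy of $S^1\times\C P^p$ in the boundary of the orbit polytope. As in \cite{FGIL}, the ring isomorphism is produced from a vanishing product of $2$-dimensional classes through Chern classes of sums of line bundles.

From now on $p$ is an odd prime and $q=2(p-1)$. Spectra and stable maps are localized at $p$, and a based space is not distinguished from its suspension spectrum. We use freely that the $p$-local stable stem $\pi_i^S$ vanishes for $0<i<2q-1$, except for $\pi_{q-1}^S\cong\Z/p$, whose generator $\alpha_1$ is detected by $\St$.

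\section{Adams--Novikov spectral sequence}

This section collects what we need on the Adams--Novikov spectral sequence, for which we follow \cite{R}. For a finite spectrum $X$ it has the form
$$E_2^{s,t}(X)=\Ext^{s,t}_{BP_*BP}(BP_*,BP_*X)\Longrightarrow\pi_{t-s}(X),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1},$$
and $E_2^{0,t}(X)$ is the group of primitives in $BP_t(X)$.

We call a finite spectrum \emph{sparse} if it is a wedge of spectra each of which has all its cells in a single even residue class of dimensions modulo $q$. Smash products and Spanier--Whitehead duals $X^\vee$ of sparse spectra are sparse. A quasitoric manifold has free homology concentrated in even degrees \cite{DJ}, so the splitting theorem \cite[Theorem 1.1]{HKS} gives the following.

\begin{theorem}
[Hasui, Kishimoto, and Sato \cite{HKS}]
\label{split}
The suspension spectrum of a quasitoric manifold is sparse.
\end{theorem}

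The next two lemmas are classical.

\begin{lemma}
\label{sparse}
If $X$ is a retract of a sparse spectrum, then $d_r=0$ on $E_r(X)$ unless $r\equiv 1\bmod q$.
\end{lemma}

\begin{proof}
By naturality we may assume that all the cells of $X$ lie in one residue class. As $BP_*BP$ is concentrated in degrees divisible by $q$, the group $E_2^{s,t}(X)$ vanishes unless $t$ lies in this class.
\end{proof}

\begin{lemma}
\label{vanishing}
$E_2^{2m+1,t}(S^0)=0$ for $t<mpq+q$.
\end{lemma}

\begin{proof}
The cobar complex is finitely generated and free over $\Z_{(p)}$ in each bidegree, so it suffices to treat the comodule $BP_*/p$. Filter it by the powers of the ideal $(v_1,v_2,\ldots)$, and filter each quotient by degree. The subquotients are sums of non-negative suspensions of $\F_p$, so we are reduced to the cohomology of the Hopf algebra $\F_p[t_1,t_2,\ldots]$. By the May spectral sequence \cite[\S3.2]{R}, this is a subquotient of the tensor product of an exterior algebra on classes $h_{i,j}$ and a polynomial algebra on classes $b_{i,j}$, where $i\ge1$, $j\ge0$, and the bidegrees $(s,t)$ are
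$$|h_{i,j}|=(1,2p^j(p^i-1)),\qquad|b_{i,j}|=(2,2p^{j+1}(p^i-1)).$$
Every generator satisfies $t\ge spq/2$ except for $h_{1,0}$, which has $t=q$ and occurs at most once in a monomial.
\end{proof}

\begin{proposition}
\label{primitive}
Let $X$ be a sparse spectrum with all its cells in dimensions $>-2p(p-1)^2$. Then every primitive of $BP_0(X)$ is the Hurewicz image of an element of $\pi_0(X)$.
\end{proposition}

\begin{proof}
Put $d=2p(p-1)^2$. By Lemma \ref{sparse}, it is enough to show that $E_2^{kq+1,kq}(X)=0$ for $k\ge1$. The skeleta of $X$ filter the comodule $BP_*X$, and a cell of dimension $-e$ contributes $E_2^{kq+1,kq+e}(S^0)$. For $m=k(p-1)$ we have $2m+1=kq+1$ and
$$kq+e<kq+d\le kd+q=mpq+q.$$
So this group is zero by Lemma \ref{vanishing}.
\end{proof}

\section{Proof of Theorem \ref{main}}

This section turns a cohomology homomorphism into a primitive, and applies Proposition \ref{primitive}. For a quasitoric manifold $M$ the Atiyah--Hirzebruch spectral sequence collapses. Hence $BP^*(M)$ is a free $BP^*$-module, and it is a subring of
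$$BP^*(M)\otimes\Q=H^*(M;\Q)\otimes BP^*.$$
The following is the $BP$-analogue of \cite[Theorem 4.2]{HK}.

\begin{lemma}
\label{BP-lift}
Let $M,N$ be quasitoric manifolds, and let $\theta\colon H^*(M;\Z_{(p)})\to H^*(N;\Z_{(p)})$ be a graded ring homomorphism. Then $(\theta\otimes\Q)\otimes 1$ sends $BP^*(M)$ into $BP^*(N)$.
\end{lemma}

\begin{proof}
Let $\exp$ be the exponential of the formal group law of $BP$. For $a\in H^2(M)$, the element $\exp(a)$ is the $BP$-Euler class of the line bundle with first Chern class $a$. If $k$ is prime to $p$, the series $[1/k]$ has coefficients in $BP^*$. Therefore $\exp(a)\in BP^2(M)$ for all $a\in H^2(M;\Z_{(p)})$, and likewise for $N$. Since $H^*(M)$ is generated by $H^2(M)$ \cite{DJ}, these elements generate the $BP^*$-algebra $BP^*(M)$. The map in question is a $BP^*$-algebra homomorphism taking $\exp(a)$ to $\exp(\theta(a))$.
\end{proof}

\begin{proof}
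[Proof of Theorem \ref{main}]
Choose base points and put $X=N^\vee\wedge M$. By Theorem \ref{split} it is sparse, and its cells have dimension $\ge 2-\dim N>-2p(p-1)^2$. The given homomorphism $\theta$ is induced rationally by a unique element $\theta_\Q\in\pi_0(X)\otimes\Q$. The group $BP_0(X)$ consists of the degree preserving $BP^*$-linear maps $\widetilde{BP}{}^*(M)\to\widetilde{BP}{}^*(N)$, so the Hurewicz image of $\theta_\Q$ lies in $BP_0(X)\subset BP_0(X)\otimes\Q$ by Lemma \ref{BP-lift}. It is primitive, because it is so rationally and the cobar complex is torsion free. By Proposition \ref{primitive} it is the Hurewicz image of a stable map $h\colon N\to M$. The rational Hurewicz map is injective, so $h$ rationalizes to $\theta_\Q$, and hence $h^*=\theta$. The last assertion follows from the Whitehead theorem.
\end{proof}

\section{Iterated transfer}

For the rest of the paper we assume $p\ge11$. The aim of this section is Proposition \ref{degree}, a divisibility criterion for degrees of stable maps. It rests on a mod $p$ form of the known fact that $\beta_1$ lies in the image of the double complex transfer; see \cite{Kn,BCG}. We need this fact on a specific manifold of small dimension, so we prove it directly.

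For a sum of line bundles $E=E_1\oplus\cdots\oplus E_r$ over a space $R$, let $R^E$ be its Thom space, and let $\Pi(E)$ be the fiber product over $R$ of the $\C P^1$-bundles $\PP(E_j\oplus\C)$. If $R$ is a quasitoric manifold, so is $\Pi(E)$. Each $\PP(E_j\oplus\C)$ has a section at infinity, so the collapse map
\begin{equation}
\label{collapse}
\Pi(E)_+\to R^E
\end{equation}
has a stable section which is defined fiberwise over $R$. Thom classes are denoted by $U$.

Let $\Lambda=\F_p[\St]/((\St)^p)$, a Hopf subalgebra of the Steenrod algebra. Recall that $\Ext_\Lambda(\F_p,\F_p)$ is the tensor product of an exterior algebra on $h_0\in\Ext^1$ and a polynomial algebra on $b_0\in\Ext^2$.

Let $a_1,\ldots,a_{p-1}$ be the standard generators of $H^*((\C P^1)^{p-1})$, and put $s=a_1\cdots a_{p-1}$. Let $Y$ be the fiber product of two $\C P^1$-bundles over $(\C P^1)^{p-1}$ whose cohomology is obtained by adjoining classes $\xi,\xi'$ with
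$$\xi^2=(a_1+a_2+\cdots+a_{p-1})\xi,\qquad\xi'^2=(-a_1+a_2+\cdots+a_{p-1})\xi'.$$
It is a Bott manifold of dimension $2(p+1)$. By Wilson's theorem we have, modulo $p$,
\begin{equation}
\label{Y}
\xi^p=-s\xi,\qquad\xi'^p=s\xi',\qquad s\xi^2=s\xi'^2=0.
\end{equation}
On $Y^{p-2}$, let $s_k,\xi_k,\xi_k'$ be the classes from the $k^\text{th}$ factor, and put
$$z=\xi_1+\cdots+\xi_{p-2},\qquad z'=\xi_1'+\cdots+\xi_{p-2}',\qquad\Delta=z^pz'-zz'^p.$$

\begin{lemma}
\label{integral}
Evaluation on the fundamental class $H^*(Y^{p-2};\F_p)\to\F_p$ is $\Lambda$-linear, and it is non-zero on $\Delta^{p-2}$.
\end{lemma}

\begin{proof}
The group $H^4(Y;\F_p)$ is spanned by $a_ia_j$, $a_i\xi$, $a_i\xi'$, $\xi\xi'$, and $\St$ kills all of them by \eqref{Y}. So evaluation is $\Lambda$-linear for $Y$, and hence for its powers. Put $m=p-2$. By \eqref{Y} we have $\Delta=-\sum_ks_k(\xi_kz'+\xi_k'z)$, so that
\begin{align*}
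\Delta^m&=(-1)^mm!\,s_1\cdots s_m\prod_{k=1}^m(\xi_kz'+\xi_k'z)\\
&=(-1)^mm!\sum_{j=0}^m\binom{m}{j}j!\,(m-j)!\prod_{k=1}^ms_k\xi_k\xi_k'.
\end{align*}
This is $\pm(p-2)!\,(p-1)!$ times the top class.
\end{proof}

Put $Z=(Y^{p-2})^{p-1}$. Let $L_1,\ldots,L_q$ be the line bundles over $Z$ such that $c_1(L_{2i-1})$ and $c_1(L_{2i})$ are the classes $z$ and $z'$ of the $i^\text{th}$ factor. The Bott manifold
$$\widehat{Z}=\Pi(L_1\oplus\cdots\oplus L_q)$$
has dimension $2p(p-1)^2$. Let $J_i\subset L_i\oplus\C$ be its $i^\text{th}$ tautological line bundle. For $I\subset[q]=\{1,\ldots,q\}$, let $Z_I\subset\widehat{Z}$ be the subspace on which $J_i=0\oplus\C$ for all $i\notin I$. In particular $Z_\emptyset=Z$.

For any line bundles $J_1,\ldots,J_q$ we put
\begin{equation}
\label{W}
W(J_1,\ldots,J_q)=\bigoplus_{i=1}^{p-1}\bigoplus_{k=1}^{p-1}J_{2i-1}\otimes J_{2i}^{\otimes k},
\end{equation}
which has rank $w=(p-1)^2$. Since $\sum_{k=1}^{p-1}(z+kz')^{p-1}=-z^{p-1}-z'^{p-1}$ in the polynomial ring $\F_p[z,z']$, its Thom class satisfies
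\begin{equation}
\label{Wu}
\St U=-\sum_{i=1}^qc_1(J_i)^{p-1}U.
\end{equation}
We write $W$ for the bundle \eqref{W} formed from the tautological bundles of $\widehat{Z}$. The Thom spaces $Z_I^W$ form a $q$-cube with $Z_\emptyset^W=Z_+\wedge S^{2w}$. Put
$$\Gamma_r=Z_{[r]}^W\Big/\bigcup_{i\le r}Z^W_{[r]\setminus i},\qquad\Gamma_r'=Z_{[r]}^W\Big/\bigcup_{i<r}Z^W_{[r]\setminus i},\qquad\Gamma=\Gamma_q.$$
Then $\Gamma_r$ is the Thom space of a sum of $w+r$ line bundles over $Z$, and there are cofibrations
\begin{equation}
\label{cofibration}
\Gamma_{r-1}\to\Gamma_r'\to\Gamma_r.
\end{equation}
Let $\partial\colon\Sigma^{-q}\Gamma\to\Gamma_0=Z_\emptyset^W$ be the composite of their connecting maps. As $\Gamma$ is the total cofiber of the cube, we have a fiber sequence of spectra
\begin{equation}
\label{fiber}
\Sigma^{-q}\Gamma\xrightarrow{\partial}Z_\emptyset^W\to\holim_{I\ne\emptyset}Z_I^W.
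\end{equation}

\begin{lemma}
\label{transfer}
If a stable map $\psi\colon Z_+\wedge S^{2w}\to S^{2w}$ has degree prime to $p$ on the bottom cell, then $\alpha_1\wedge(\psi\circ\partial)\colon\Sigma^{-1}\Gamma\to S^{2w}$ is essential.
\end{lemma}

\begin{proof}
Regard $\psi$ as a stable map $Z_+\to S^0$. Composing it with the diagonals $Z_I^W\to Z_+\wedge Z_I^W$, we get a self-map of the cube which is multiplication by a unit in homology, hence an equivalence. So we may assume that $\psi$ is the projection $\epsilon$.

The cofibrations \eqref{cofibration} give short exact sequences in $BP$-cohomology and in mod $p$ cohomology. Apply their $q$ connecting homomorphisms to $\alpha_1\epsilon\in E_2^{1,*}(\Gamma_0^\vee)$, and call the result $\zeta\in E_2^{q+1,*}(\Gamma^\vee)$. By the geometric boundary theorem \cite[Theorem 2.3.4]{R}, $\zeta$ is a permanent cycle representing our element of $\pi_{-2w-1}(\Gamma^\vee)$, up to sign and modulo higher filtration. By \eqref{collapse} and Theorem \ref{split}, $\Gamma^\vee$ is a retract of a sparse spectrum. Hence, by Lemma \ref{sparse}, the only differential which can hit $\zeta$ is $d_{q+1}$ on $E^{0,-2w}_{q+1}(\Gamma^\vee)$. This group is torsion free and embeds in the rational primitives $\widetilde{H}^{2w}(\Gamma;\Q)=0$. So it remains to show that $\zeta\ne0$.

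The Thom reduction to the mod $p$ Adams spectral sequence, followed by restriction to $\Lambda$, commutes with connecting homomorphisms and sends $\alpha_1$ to a non-zero multiple of $h_0$. We compute the image of $\zeta$ in $\Ext^{q+1}_\Lambda(\F_p,\widetilde{H}^*(\Gamma;\F_p))$. The classifying maps of the $J_i$ map our cube to the cube of Thom spaces over $(\C P^\infty)^I$. By \eqref{Wu}, the reduced cohomology of the latter is the $\Lambda$-module $\bigotimes_{i\in I}z_i^{p-1}\F_p[z_i]$, where $z_i=c_1(J_i)$. Let $\tau\in\Ext^1_\Lambda(\F_p,z^p\F_p[z])$ be the class of
$$0\to z^p\F_p[z]\to z^{p-1}\F_p[z]\to\F_p\to0.$$
Then, up to a unit, the image of $\zeta$ is the image of $h_0\cdot(\tau\times\cdots\times\tau)$ under
$$\bigotimes_{i=1}^qz_i^p\F_p[z_i]\to\widetilde{H}^*(\Gamma;\F_p),\qquad(z_1\cdots z_q)^pf\mapsto\pm f(c_1(L_1),\ldots,c_1(L_q))U.$$
Here $U$ is the Thom class of $\Gamma$. In particular $\St U=0$, so evaluation on the top cell of $\Gamma$ is $\Lambda$-linear by Lemma \ref{integral}. It pulls back, up to sign, to the tensor product of $p-1$ copies of
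$$\phi\colon z^p\F_p[z]\otimes z'^p\F_p[z']\to\F_p,\qquad(zz')^pf\mapsto\langle f(z,z'),[Y^{p-2}]\rangle.$$

We claim that $\phi_*(\tau\times\tau)\ne0$. The element $z^{p-1}$ generates a free $\Lambda$-module, whose radical $V$ is spanned by the $z^{i(p-1)}$ with $2\le i\le p$. Thus $\tau$ is the image of a class $\tau_0\in\Ext^1_\Lambda(\F_p,V)$ which is an isomorphism $\Omega\F_p\to V$ in the stable category of $\Lambda$-modules. Hence $\tau_0\times\tau_0\colon\Omega^2\F_p\to V\otimes V$ is an isomorphism in this category as well. The element
$$(zz')^p\Delta^{p-2}=(zz')^{2(p-1)}(z^{p-1}-z'^{p-1})^{p-2}$$
lies in $V\otimes V$, is killed by $\St$, and is not killed by $\phi$, by Lemma \ref{integral}. So $\phi\colon V\otimes V\to\F_p$ is a split epimorphism, and is non-zero in the stable category. This proves the claim.

Therefore $\zeta$ is mapped to a non-zero multiple of $h_0b_0^{p-1}\ne0$.
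\end{proof}

\begin{proposition}
\label{degree}
Let $X$ be a finite based CW-complex with based subcomplexes $X_1,\ldots,X_q$. Put $X_I=\bigcap_{i\in I}X_i$, where $X_\emptyset=X$, and
$$C=\bigcup_{I\subset[q]}Z_I^W\wedge X_I\subset\widehat{Z}^W\wedge X.$$
Let $\iota\colon S^k\to X$ be a stable map such that $\iota\circ\alpha_1$ factors through $X_1\cup\cdots\cup X_q$. Then for every stable map $h\colon C\to S^{2w+k}$, the composite
$$S^{2w}\wedge S^k\xrightarrow{\mathrm{incl}\wedge\iota}Z_\emptyset^W\wedge X\subset C\xrightarrow{h}S^{2w+k}$$
has degree divisible by $p$.
\end{proposition}

\begin{proof}
Let $F(-,-)$ denote the function spectrum. The inclusions into $C$ have adjoints $X_I\to F(Z_I^W,C)$, which form a map of cubes. So the restriction of $X\to F(Z_\emptyset^W,C)$ to $X_1\cup\cdots\cup X_q\simeq\hocolim_{I\ne\emptyset}X_I$ factors through
$$\hocolim_{I\ne\emptyset}F(Z_I^W,C)\simeq F\Big(\holim_{I\ne\emptyset}Z_I^W,C\Big).$$
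By \eqref{fiber} it becomes null in $F(\Sigma^{-q}\Gamma,C)$. It follows that $\partial\wedge(\iota\circ\alpha_1)$ is null as a map into $C$. Let $\psi$ be the $k$-fold desuspension of $h\circ(1\wedge\iota)\colon Z_\emptyset^W\wedge S^k\to S^{2w+k}$. Then $\alpha_1\wedge(\psi\circ\partial)=0$, and Lemma \ref{transfer} applies.
\end{proof}

\section{Construction of a base manifold}

This section builds a quasitoric manifold $B$ which contains a configuration as in Proposition \ref{degree}. The combinatorial input is the following.

\begin{theorem}
[Joswig and Ziegler \cite{JZ}]
For $m\ge d\ge2r+2$, there is a convex $d$-polytope whose $r$-skeleton is combinatorially isomorphic to that of the $m$-cube.
\end{theorem}

A finite simplicial complex has a cubical subdivision which is a subcomplex of a cube \cite[\S2.9]{BP}. So there is a polytope $P$ of dimension $4p+4$ whose skeleton $P^{(2p+1)}$ is that of a cube and contains a subcomplex
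$$K\cong S^1\times\C P^p.$$
Let $c$ be a cellular cocycle of $K$ representing a generator of $H^3(K)$, extended by zero to a cochain of $P$. Note that $\St[c]\ne0$ in $H^{2p+1}(K;\F_p)$.

The barycentric subdivision of $\partial P$ is obtained by stellar subdivisions, so it is the boundary complex of a simplicial polytope. Let $Q$ be the dual simple polytope. It has one facet $Q_F$ for each non-empty proper face $F$ of $P$, and a collection of facets meets exactly when the corresponding faces form a chain. Put
$$A_j=\bigcup_{\dim F=j}Q_F\quad(0\le j\le3),\qquad D_i=\bigcup_{F\subset K,\ \dim F=i+3}Q_F\quad(1\le i\le q).$$
Each of these is a disjoint union of facets. Let $A=\bigcup A_j$ and $D=\bigcup D_i$. By the nerve theorem, $(A\cup D,A)\simeq(K\cup P^{(3)},P^{(3)})$. Since $Q$ is contractible, the inclusion $D/(D\cap A)\to Q/A$ is identified with
\begin{equation}
\label{connecting}
K/K^{(3)}\to\Sigma K^{(3)}\subset\Sigma P^{(3)}.
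\end{equation}

\begin{lemma}
\label{decomposable}
There are continuous functions $\varphi_j\colon Q\to\R$ with $\varphi_j(A_j)\subset\Z$, for $0\le j\le3$, such that the map
$$\gamma=\varphi_0\wedge\varphi_1\wedge\varphi_2\wedge\varphi_3\colon Q/A\to(\R/\Z)^{\wedge4}=S^4$$
represents $\pm[c]\in H^3(P^{(3)})\cong H^4(Q,A)$.
\end{lemma}

\begin{proof}
Give the faces of $P^{(3)}$ the standard orientations of the faces of a cube, and regard cochains as functions on faces. For integral $j$-cochains $\eta_j$, choose $\varphi_j$ with the value $\eta_j(F)$ on $Q_F$ for every $j$-face $F$. We claim that $\gamma$ represents, up to sign, the class of
\begin{equation}
\label{cochain}
\eta_3\cdot\delta(\eta_2\cdot\delta(\eta_1\cdot\delta\eta_0)),
\end{equation}
where the dots denote pointwise products.

The class of $\gamma$ is the cup product of the classes of the $\varphi_j$ in $H^1(Q,A_j)$, so both sides are multilinear. We may thus assume that $\eta_j$ is the characteristic function of a face $F_j$, and that $\varphi_j$ is a collar coordinate supported near $Q_{F_j}$. If $F_0,\ldots,F_3$ do not form a chain, then both sides vanish. Otherwise $\gamma$ is the Pontryagin--Thom collapse of a parallel copy of the face $Q_{F_0}\cap\cdots\cap Q_{F_3}$. It therefore represents the cochain dual to the simplex $(F_0,\ldots,F_3)$ of the barycentric subdivision of $P^{(3)}$. This simplex occurs in the subdivision of $F_3$ with the coefficient $[F_3:F_2][F_2:F_1][F_1:F_0]$, which is the value of \eqref{cochain} on $F_3$. The signs suppressed here do not depend on the chain, so the claim follows.

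The constant $k$-cochain $1$ of a cube is a cocycle, because opposite facets of a face cancel. So for $j=0,1,2$ we can choose $\eta_j$ with $\delta\eta_j=1$. Then \eqref{cochain} equals $\eta_3$, and we take $\eta_3=c$.
\end{proof}

\begin{lemma}
\label{gamma}
\begin{enumerate}
\item For a facet $Q_F\subset D$, the class of $\gamma$ restricts to zero in $H^4(Q_F,Q_F\cap A)$.
\item There is a stable map $\sigma\colon S^{2p+1}\to D/(D\cap A)$ whose composite with $\gamma$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the nerve theorem, the inclusion $Q_F\cap A\to A$ is identified with $F^{(3)}\to P^{(3)}$. Since $F\subset K$, the cochain $c$ is a cocycle on the contractible complex $F$, and so it is a coboundary on $F^{(3)}$.

(2) The complex $K/K^{(3)}$ is $3$-connected, so its $p$-local stable Hurewicz map is onto in degree $2p+1=q+3$. Choose $\sigma$ representing the fundamental class of $K$. Let $K'=K^{(3)}\cup e^{2p+1}$ be the spectrum whose top cell is attached by the boundary of $\sigma$. The inclusion of $K^{(3)}$ extends to a stable map $K'\to K$ which is an isomorphism on $H^{2p+1}(-;\F_p)$, so $\St[c]\ne0$ in $K'$. If $\gamma\circ\sigma$ were null, then by \eqref{connecting} the class $[c]$ would be pulled back by a stable map $K'\to S^3$, which is absurd.
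\end{proof}

Let $t_0,\ldots,t_{4p+3}$ be the coordinates of $T^{4p+4}$, and let
$$B_0=Q\times T^{4p+4}/\!\sim$$
be the quasitoric manifold in which the circle $t_{\dim F}$ is collapsed over $Q_F$. It is a pullback from the linear model in the sense of \cite{DJ}. Define
$$g=(g_0,\ldots,g_3)\colon B_0\to(S^2)^4,\qquad g_j(v,t)=\varphi_j(v)\wedge t_j\in(\R/\Z)\wedge S^1,$$
and let $y$ denote the top class of $(S^2)^4$ as well as its pullbacks. Let $X=Q\times T^4/\!\sim$ be the subspace of $B_0$ given by $t_j=1$ for all $j\ge4$. Let $X_i$ and $X^\circ$ be the parts of $X$ over $D_i$ and $Q\setminus D$, respectively. We can push $Q$ off $D$ along collars while preserving the other facets, so the inclusion $X^\circ\to X$ is a homotopy equivalence.

\begin{lemma}
\label{X}
\begin{enumerate}
\item $H^*(X)$ is free and is concentrated in even degrees $\le8$.
\item There is a stable map $\iota\colon S^8\to X_+$ such that $\langle y,\iota\rangle$ is prime to $p$ and $\iota\circ\alpha_1$ factors through $(X_1\cup\cdots\cup X_q)_+$.
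\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q'$ be $Q$ or $D$. Setting $t_j=1$ for $j=0,\ldots,3$ defines four commuting idempotent self-maps of $Q'\times T^4/\!\sim$, and these give a stable splitting
\begin{equation}
\label{splitting}
(Q'\times T^4/\!\sim)_+\simeq\bigvee_{I\subset\{0,1,2,3\}}\Big(Q'\Big/\Big(Q'\cap\bigcup_{j\in I}A_j\Big)\Big)\wedge S^{|I|},
\end{equation}
in which the projection to the last summand is the collapse map. The nerve of the facets in $\bigcup_{j\in I}A_j$ has dimension $|I|-1$, so $H^*(X)$ vanishes above degree $8$. As $X$ is a retract of $B_0$, we obtain (1).

By \eqref{splitting}, $\Sigma^4\sigma$ lifts to a stable map $S^{2p+5}\to(X_1\cup\cdots\cup X_q)_+$. By (1), $X_+$ is stably a wedge of even spheres of dimension $\le8$. Only the $8$-spheres contribute to its stable homotopy group in degree $2p+5$, so the composite of this lift with the inclusion into $X_+$ has the form $\iota\circ\alpha_1$. Up to a permutation of coordinates, the map $X\xrightarrow{g}(S^2)^4\to S^8$ is the collapse map followed by $\Sigma^4\gamma$. Hence $\langle y,\iota\rangle\alpha_1\ne0$ by Lemma \ref{gamma} (2).
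\end{proof}

Let the $i^\text{th}$ circle of $T^q$ act on $B_0$ through the coordinate $t_{i+3}$, and let
$$B_0\to B\to\widehat{Z}$$
be the bundle associated with $J_1,\ldots,J_q$. The torus action on $\widehat{Z}$ lifts to these line bundles, so $B$ is a quasitoric manifold over the product of a cube and $Q$. The map $g$ is $T^q$-invariant, and so it defines $g\colon B\to(S^2)^4$. Let $B_F\subset B$ be the characteristic submanifold corresponding to $Q_F$, and let $[B_F]\in H^2(B)$ be its dual class. The restriction of $y$ to $B_F$ is pulled back from $(Q_F/(Q_F\cap A))\wedge S^4$. So Lemma \ref{gamma} (1) gives
\begin{equation}
\label{relation}
y\cdot[B_F]=0\quad\text{for }Q_F\subset D.
\end{equation}

Each facet of $Q$ is the zero set of an affine function which is non-negative on $Q$. Let $d_i$ be the product of the square roots of these functions over the facets in $D_i$, and let $d_i'$ be the same product over the remaining facets $Q_F$ with $\dim F=i+3$. The equivariant map $B_0\to\C P^1$, $(v,t)\mapsto[d_i(v)t_{i+3}:d_i'(v)]$, induces a map $f_i\colon B\to\PP(J_i\oplus\C)$ over $\widehat{Z}$. Put
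$$\lambda_i=f_i^*(J_i\otimes\OO(1)),$$
and let $s_i$ be the section of $\lambda_i$ given by the first homogeneous coordinate. It vanishes transversally on the disjoint union of the $B_F$ with $Q_F\subset D_i$. In particular $y\cdot c_1(\lambda_i)=0$.

Over $Z_I$, the bundles $J_i$ with $i\notin I$ are canonically trivial, while the circles indexed by $I$ fix $X_I$. So the inclusions $X_I\subset B_0$ define maps $Z_I\times X_I\to B$. They agree on the overlaps, and give
$$\kappa\colon\bigcup_{I\subset[q]}Z_I\times X_I\to B.$$
On the source of $\kappa$, the bundle $J_i$ is canonically trivial wherever $d_i\ne0$. So $(d_i,d_i')$ is a nowhere zero section of $\kappa^*f_i^*\OO(-1)$, and we obtain
\begin{equation}
\label{kappa}
\kappa^*\lambda_i\cong\mathrm{pr}_1^*J_i,\qquad g\circ\kappa=g\circ\mathrm{pr}_2.
\end{equation}
Fix a point $z_0\in Z_\emptyset$, and regard $X=\{z_0\}\times X$ as a subspace of $B$ by $\kappa$. Fix also a point $b\in X^\circ$ with $t_0=1$.

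\section{Proof of Theorem \ref{sharp}}

This section constructs the two manifolds by blowing up projective bundles over $B$, and distinguishes them by stable cohomotopy.

For a section $\nu$ of a complex vector bundle $V$ over a space $R$, we call
$$\{(r,\ell)\in\PP(V)\mid\nu(r)\in\ell\}$$
the blow-up of $R$ along $\nu$. Away from the zeros of $\nu$, it is identified with $R$, and its tautological bundle $\ell$ is trivial.

Suppose that $R$ is a quasitoric manifold, that $V$ is the sum of the line bundles of $k\ge2$ characteristic submanifolds with non-empty intersection, and that $\nu$ is the canonical section. Then the blow-up is a quasitoric manifold over the polytope obtained by truncating the corresponding face \cite{BP}. Its cohomology ring is
\begin{equation}
\label{blow-up}
H^*(R)[e]\Big/\Big(e\cdot\Ann(c_k(V)),\ \sum_{j=0}^kc_j(V)(-e)^{k-j}\Big),\qquad e=c_1(\ell).
\end{equation}
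This is the usual blow-up formula (cf. \cite[Appendix]{Ke}), and it can be read off from the presentation of the cohomology ring in \cite{DJ}. Here we use that restriction to the center is onto in cohomology, so that its kernel is $\Ann(c_k(V))$ by Poincar\'e duality.

Let $E,E'$ be sums of line bundles over $B$ of ranks $8$ and $p-1$, and put $\lambda=\lambda_1\otimes\cdots\otimes\lambda_q$. We omit pullbacks from the notation. Put
$$R_0=\PP((E\otimes\lambda)\oplus E'),\qquad H_0=\OO(1)\otimes\lambda.$$
The projection to the first summand is a section $\nu_0$ of $E\otimes H_0$ whose zero set is $\PP(E')$. For $i=1,\ldots,q$, let $R_i$ be the blow-up of $R_{i-1}$ along the section $(s_i,\nu_{i-1})$ of $\lambda_i\oplus(E\otimes H_{i-1})$, and let $\ell_i$ be its tautological bundle. Put
$$\lambda_i'=\lambda_i\otimes\ell_i^{-1},\qquad H_i=H_{i-1}\otimes\ell_i^{-1}.$$
The inclusion of $\ell_i$ is a nowhere zero section $(s_i',\nu_i)$ of $\lambda_i'\oplus(E\otimes H_i)$. This defines $\nu_i$, and $\nu_{i-1}$ vanishes wherever $\nu_i$ does. The eight components of $\nu_i$ cut out the proper transforms of eight characteristic submanifolds of $R_0$. So each step truncates disjoint faces of codimension $9$, one for each $Q_F\subset D_i$, and all the $R_i$ are quasitoric manifolds. Finally, with the notation \eqref{W}, put
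$$R=R_q,\qquad H=H_q=\OO(1)\otimes\lambda_1'\otimes\cdots\otimes\lambda_q',\qquad\WW=W(\lambda_1',\ldots,\lambda_q')\oplus H^{\oplus(p-8)}.$$
Then $\Pi(\WW)$ is a quasitoric manifold, and half of its dimension is
$$p(p-1)^2+(4p+4)+(p+6)+(p-1)^2+(p-8)=p^3-p^2+5p+3.$$
As a space over $B$, it depends only on the $(\lambda_i,s_i)$ and on the isomorphism classes of the vector bundles $E,E'$. Moreover, its construction commutes with pullback along any map into $B$.

Let $y_0,\ldots,y_3$ be the standard generators of $H^2((S^2)^4)$. Let $E_\pm$ be the sum of the eight line bundles with first Chern classes $\sum_j\varepsilon_jy_j$, where $\varepsilon_j\in\{1,-1\}$ and $\varepsilon_0\varepsilon_1\varepsilon_2\varepsilon_3=\pm1$. Then
$$\ch(E_\pm)=8\pm8y,\qquad c(E_\pm)=1\mp48y.$$
We pull these bundles back to $B$ by $g$. We write $R_M$ and $M$ for $R$ and $\Pi(\WW)$ when
$$(E,E')=(\C^8,\C^{p-1}),$$
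and we write $R_N$ and $N$ for them when
$$(E,E')=(E_+,E_-\oplus\C^{p-9}).$$

\begin{proposition}
\label{ring}
The integral cohomology rings of $M$ and $N$ are isomorphic.
\end{proposition}

\begin{proof}
Put $x=c_1(\OO(1))$ and $l=c_1(\lambda)$. In the two cases $H^*(R_0)$ is the quotient of $H^*(B)[x]$ by
$$(x+l)^8x^{p-1}\quad\text{and}\quad\big((x+l)^8-48y(x+l)^4\big)\big(x^{p-1}+48yx^{p-5}\big),$$
respectively. These polynomials are equal since $yl=y^2=0$.

We now blow up the components of the centers one at a time. Suppose that the two cohomology rings have been identified so far, as $H^*(B)$-algebras and compatibly with $x$ and the exceptional classes. Let $a$ be $x+l$ minus the sum of these exceptional classes, and let $v=[B_F]$, where the next center lies over $B_F$. The top Chern classes in \eqref{blow-up} are $va^8$ and $v(a^8-48ya^4)$. By \eqref{relation} they are equal, and they are annihilated by $y$. The last relations in \eqref{blow-up} are
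$$(v-e)(a-e)^8\quad\text{and}\quad(v-e)\big((a-e)^8-48y(a-e)^4\big).$$
They differ by a multiple of $ey$, which belongs to $e\cdot\Ann(va^8)$. So the identification extends to the blow-ups.

We obtain an isomorphism $H^*(R_M)\cong H^*(R_N)$ which preserves the first Chern classes of the summands of $\WW$. The projective bundle formula completes the proof.
\end{proof}

No $s_i$ vanishes over $X^\circ$, so the bundles $\lambda_i,\ell_i,\lambda_i'$ are trivial there and
\begin{equation}
\label{open}
R\vert_{X^\circ}=\PP(E\oplus E')\vert_{X^\circ},\qquad\WW=\C^w\oplus\OO(1)^{\oplus(p-8)}\ \text{ on }R\vert_{X^\circ}.
\end{equation}
In particular, the fiber of $R$ over $b$ is $\C P^{p+6}$. A stable map $h\colon R^\WW\to S^{2w+2p}$ pulls the generator back to $uU$ for some $u\in H^{16}(R;\Z_{(p)})$. We define $\deg h\in\Z_{(p)}$ by requiring that $u$ restrict to $(\deg h)x^8$ on this fiber.

\begin{proposition}
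\label{M}
There is a stable map $h\colon R_M^\WW\to S^{2w+2p}$ with $\deg h=1$.
\end{proposition}

\begin{proof}
Let $G$ be the zero set of $\nu_q$, a submanifold with normal bundle $H^{\oplus8}$. All the $\nu_i$ vanish on $G$, so no $s_i'$ vanishes there. Hence each $\lambda_i'$ is trivial on $G$, and $H\vert_G\cong\OO(1)$ is pulled back by the map
$$G\to\PP(E')=B\times\C P^{p-2}\to\C P^{p-2}.$$
The Pontryagin--Thom collapse now gives a map
$$R_M^\WW\to G^{\WW\oplus H^{\oplus8}}\to S^{2w}\wedge(\C P^{p-2})^{\OO(1)^{\oplus p}},$$
which pulls the Thom class back to $c_1(H)^8U$. The cells of the target have even dimensions from $2w+2p$ to $2w+4p-4$. So it is stably a wedge of spheres, and we project onto the bottom one.
\end{proof}

\begin{proposition}
\label{N}
Every stable map $h\colon R_N^\WW\to S^{2w+2p}$ satisfies $\deg h\equiv0\bmod p$.
\end{proposition}

\begin{proof}
Let $u$ be the mod $p$ reduction of the class associated with $h$. By \eqref{open}, the mod $p$ cohomology of $R_N\vert_{X^\circ}$ is $H^*(X;\F_p)[x]/(x^{p+7})$. By Lemma \ref{X} (1), $\St$ is zero on $H^*(X;\F_p)$, and $u$ restricts to $\sum_{j=0}^4u_jx^{8-j}$ with $u_j\in H^{2j}(X;\F_p)$ and $u_0=\deg h$. Since $uU$ comes from a sphere, we have
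$$0=\St\Big(\sum_{j=0}^4u_jx^{8-j}U\Big)=-\sum_{j=1}^4ju_jx^{p+7-j}U.$$
So $u_j=0$ for $j\ge1$, and $u$ restricts to $(\deg h)x^8$ over $X^\circ$.

The section $\nu_0$ has no zeros on $\PP(E_+)=\PP(E_+\otimes\lambda)\subset R_0$. So this subspace lifts to $R_N$, and all the $\ell_i$ are trivial on it. Thus $\lambda_i'$ restricts to $\lambda_i$, and $H$ restricts to the dual of the tautological bundle of $\PP(E_+)$. Put $a=c_1(H)$, which agrees with $x$ over $X^\circ$ and satisfies $a^8=48ya^4$ on $\PP(E_+)$. As $X^\circ\to X$ is a homotopy equivalence, we get
\begin{equation}
\label{u}
u=48(\deg h)\,ya^4\quad\text{on }\PP(E_+)\vert_X.
\end{equation}

Let $\widetilde{X}$ and $\widetilde{X}_i$ be the Thom spaces of $H^{\oplus(p-8)}$ over $\PP(E_+)\vert_X$ and $\PP(E_+)\vert_{X_i}$. By \eqref{kappa}, the map $\kappa$ induces
$$\widetilde{\kappa}\colon\bigcup_{I\subset[q]}Z_I^W\wedge\widetilde{X}_I\to R_N^\WW.$$

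Consider the bundle over $(S^2)^4$ of the fiberwise Thom spaces of $H^{\oplus(p-8)}$ over $\PP(E_+)$. Its fiber is stably a wedge of spheres of dimensions $2p-16,2p-14,\ldots,2p-2$, and $a^4U$ is dual to the sphere $S^{2p-8}$. The inclusion of this sphere extends to a fiberwise stable map from the trivial $S^{2p-8}$-bundle. Indeed, $(S^2)^4$ has even cells of dimension $\le8$, so the obstructions lie in odd stems $\le15$, and $15<q-1$. Pulling back by $g$, we get a stable map
$$\mu\colon\Sigma^{2p-8}X_+\to\widetilde{X}.$$
It is compatible with the corresponding map over $X_1\cup\cdots\cup X_q$, and $\mu^*$ is $H^*(X)$-linear with $\mu^*(a^4U)=1$.

Let $\iota$ be as in Lemma \ref{X} (2), and put $\widetilde{\iota}=\mu\circ\Sigma^{2p-8}\iota\colon S^{2p}\to\widetilde{X}$. Then $\widetilde{\iota}\circ\alpha_1$ factors through $\widetilde{X}_1\cup\cdots\cup\widetilde{X}_q$, so Proposition \ref{degree} applies to $\widetilde{\iota}$ and $h\circ\widetilde{\kappa}$. By \eqref{u}, it says that $48(\deg h)\langle y,\iota\rangle\equiv0\bmod p$. Both $48$ and $\langle y,\iota\rangle$ are prime to $p$.
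\end{proof}

It remains to rule out every stable equivalence, whatever map it induces in cohomology. We do this by a counting argument modeled on Miyata's theorem \cite{Mi} on apparently split exact sequences.

\begin{proof}
[Proof of Theorem \ref{sharp}]
Adding trivial line bundles to $\WW$ raises the dimension and only suspends the Thom spaces, so Propositions \ref{ring}, \ref{M} and \ref{N} remain valid. The argument below is then unchanged, and we give it for $n=p^3-p^2+5p+3$. In view of Proposition \ref{ring}, we must show that $M$ and $N$ are not stably equivalent at $p$.

Let $B'\subset B$ be the subspace $t_0=1$, which contains $b$, and let $\rho\colon B\to B'$ be the retraction which sets $t_0=1$. Let $M'\subset M$ and $N'\subset N$ be the parts over $B'$. Since $f_i\circ\rho=f_i$, all the data defining $M$ are pulled back by $\rho$. So $M'$ is a retract of $M$, and stably $M_+\simeq M'_+\vee M/M'$.

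The map $g_0$ is constant on $B'$. It is null homotopic on $B\setminus B'$, where $t_0$ is a well-defined function with values in the interval $S^1\setminus\{1\}$. The bundles $E_\pm$ are trivial on $\{*\}\times(S^2)^3$, because there they have trivial Chern character and their rank is in the stable range. Hence they are trivial on $B'$ and on $B\setminus B'$. This gives homeomorphisms $M'\cong N'$ and $M\setminus M'\cong N\setminus N'$. The first is induced by a homeomorphism $R_M\vert_{B'}\cong R_N\vert_{B'}$ preserving $\OO(1)$ and $\WW$. The second gives $M/M'\cong N/N'$ by one-point compactification. Note that $M'$, and therefore $N'$, is a compact ENR, so both inclusions are cofibrations.

Suppose now that $M$ and $N$ are stably equivalent. Then $N_+\simeq N'_+\vee N/N'$ stably. For $e\ge1$, consider the exact sequence of finite stable cohomotopy groups
$$\pi^k(N/N';\Z/p^e)\to\pi^k(N_+;\Z/p^e)\to\pi^k(N'_+;\Z/p^e).$$
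The order of the middle group is the product of the orders of the other two, so the second arrow is onto. Hence the image of the connecting homomorphism $\pi^k(N'_+)\to\pi^{k+1}(N/N')$ consists of elements divisible by $p^e$ for all $e$. Its target is a finitely generated $\Z_{(p)}$-module, so it is zero. Thus every stable map from $N'_+$ to a sphere extends over $N_+$.

Compose the map of Proposition \ref{M} with the collapse $M_+\to R_M^\WW$, restrict it to $M'_+\cong N'_+$, and extend the result over $N_+$. Composing with the fiberwise stable section $R_N^\WW\to N_+$ of \eqref{collapse}, we obtain a stable map $R_N^\WW\to S^{2w+2p}$. Over $b$ it agrees with the original map, so it has degree $1$. This contradicts Proposition \ref{N}.
\end{proof}

\end{document}
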